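# A Short Proof of the Moment Bounds for Stochastic Approximation with Slowly Vanishing Step-Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauand and Meyn showed that stochastic approximation (SA) with step-size $\alpha_n=\alpha_0n^{-\rho}$ and parameter-dependent Markovian noise converges for every $\rho\in(0,1)$, and they obtained rates. Their proof constructs a Lyapunov function for the joint process of parameter and noise, extending a series of estimates of Borkar et al. This paper gives a self-contained proof without that construction.

- A pointwise consequence of the drift condition bounds the noise by the ordinary moments of the estimates. One comparison with the mean flow, made in $L_p$, then gives stability, almost sure convergence and the rate $\sqrt{\alpha_n}$.
- The error bound for averaging and the limit of the target bias follow. The limit is obtained for all $\rho<1$, rather than $\rho<2/3$.
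- For linear SA, the optimal covariance is obtained without a higher-order noise decomposition.

Two hypotheses that the original proof uses, but its statement omits, are made explicit. Examples show that the corresponding conclusions fail without them.

## 1 Introduction

Stochastic approximation seeks a root $\theta^*$ of a vector field $\bar f\colon\mathbb R^d\to\mathbb R^d$ that can only be observed with noise. The estimates are generated by

$$\theta_{n+1}=\theta_n+\alpha_{n+1}f(\theta_n,\Phi_{n+1})=\theta_n+\alpha_{n+1}[\bar f(\theta_n)+\Delta_{n+1}],\qquad n\ge0. \tag{1}$$

Given the past, $\Phi_{n+1}$ has law $P_{\theta_n}(\Phi_n,\cdot)$. The vector $\bar f(\theta)$ is the mean of $f(\theta,\cdot)$ under the invariant law $\pi_\theta$ of the kernel $P_\theta$.

On the time scale $\tau_n=\alpha_1+\dots+\alpha_n$, the estimates follow the *mean flow* $\dot\vartheta=\bar f(\vartheta)$. Its solution from $\theta$ is written $\phi_t(\theta)$. The Polyak–Ruppert average, with fixed burn-in $N_0$, is

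$$\theta^{\rm PR}_N=\frac1{N-N_0+1}\sum_{k=N_0}^N\theta_k .$$

The main theorem of Lauand and Meyn [1, Thm. 2.2] gives convergence and moment bounds without assuming $\sum\alpha_n^2<\infty$. The difficult part is stability. The Lipschitz constant $L(x)$ of $f(\cdot,x)$ is unbounded, so the noise has size $L(\Phi_{n+1})(1+|\theta_n|)$, a product of two dependent unbounded factors. Hölder's inequality bounds its $p$th moment only by a higher moment of $\theta_n$, and the estimates do not close.

***Contributions:*** The three noise settings of [1] are retained.

- **MD:** $\{\Delta_n\}$ is a martingale difference sequence.
- **AD:** $\{\Delta_n\}$ is unaffected by the estimates, so it has the same law as when $\theta_n$ is frozen at $\theta^*$.
- **MU:** no restriction is imposed.

The contributions are as follows.

(i) All four parts of [1, Thm. 2.2] are given a short proof, with the two corrections explained in Section 2.1. No lemma of [1] or [2] is assumed.

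(ii) The growth condition on $L$ is weakened, and the restriction $\rho<2/3$ is removed from the bias formulas.

(iii) The bias and covariance estimates for linear SA [1, Thms. 2.3 and 2.4] are recovered with the same tools.

***New approach to analysis:*** The drift condition on the noise, with Lyapunov function $V$, implies that for each $p\ge0$ there is a constant $c$ with

$$(1+\alpha_0L)^p\,P_\theta e^V\le \tfrac12e^V+c . \tag{2}$$

The factor $(1+\alpha_0L)^p$ is the most that $(1+|\theta_n|)^p$ can grow in one step. So one step of the noise drift absorbs one step of parameter growth. It follows that every noise term at time $n$ has $L_p$ norm at most a constant times

$$\mu_n:=1+\max_{k\le n}\|\theta_k\|_p ,$$

with the *same* exponent $p$.

The unbounded function $L$ now drops out of the stability argument. Gronwall's inequality is applied to $L_p$ norms, with the deterministic Lipschitz constant of $\bar f$. Over a window $[m,n]$ long enough for the mean flow to contract, and with $\theta^*=0$, it gives

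$$\|\theta_n\|_p\le\tfrac12\|\theta_m\|_p+\varepsilon+c\sqrt{\alpha_n}\,\mu_n . \tag{3}$$

Taking maxima in (3) shows that $\mu_n$ is bounded. Under exponential stability one may take $\varepsilon=0$, and the same inequality then gives the rate.

### 1.1 Literature Survey

**Asymptotic Statistics.** The closest work is [1], together with the paper of Borkar, Chen, Devraj, Kontoyiannis and Meyn [2] on which it builds. The proof of the moment bound in [1, App. C] has five stages:

1. a pathwise exponential bound on the growth of $\theta_n$ over a block;
2. a bound on exponential functionals of the noise over that block;
3. a conditional contraction with a random coefficient;
4. the construction of a joint Lyapunov function;
5. a further argument for the rate.

Stages 1, 2, 3 and 5 extend results of [2]. Here all five are replaced by Lemmas B.1 and C.2 and inequality (3).

Several ingredients are inherited. The ODE at infinity is due to Borkar and Meyn [3]; see [2, 4] for almost sure stability with Markovian noise. The noise decomposition is that of Métivier and Priouret [5], in the form used in [2]. The use of high moments in place of square summability appears in [5, 6]. Gerencsér [7] obtains $L_p$ rates by comparison with the mean flow, for an algorithm that is reset to a compact set.

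The perturbation argument for Poisson's equation is standard [8, 9], and is written out here because polynomial weights are needed. The treatment of averaging [10] uses the summation identity of [1, App. D]. The repeated improvement of an exponent in Appendix E is adapted from [1, App. F].

**Finite-Time Bounds.** One-step drift arguments are available when a smooth Lyapunov function or a contraction is given for the mean dynamics [11, 12]. Mitra [13] analyzes TD learning on a finite chain by induction on past second moments, and the use of $\mu_n$ here is similar in spirit. Durmus et al. [14] prove $L_p$ stability of linear SA with unbounded Markovian noise, using blocks and exponential supermartingales. Kong and Srikant [15] take moment bounds of the type proved here as the input to Gaussian approximations.

**Organization:** Section 2 states the assumptions and results, Section 3 gives the two counterexamples, and Section 4 concludes. All proofs are in the Appendix.

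## 2 Main results

### 2.1 Assumptions and Notation

The process $\{\Phi_n\}$ takes values in a Polish space $\mathsf X$. For $n\ge1$, the law of $\Phi_{n+1}$ given $\mathcal F_n=\sigma(\theta_0,\Phi_1,\dots,\Phi_n)$ is $P_{\theta_n}(\Phi_n,\cdot)$.

The initial condition satisfies $\mathsf E[(1+|\theta_0|)^pe^{V(\Phi_1)}]<\infty$ for all $p$. This holds if either $(\theta_0,\Phi_0)$ or $(\theta_0,\Phi_1)$ is deterministic.

**Notation:** Euclidean and operator norms are written $|\cdot|$. For a random vector, $\|X\|_p=(\mathsf E|X|^p)^{1/p}$ and $\|X\|_{2,s}=\|X-\mathsf EX\|_2$. With $V$ as in (A4), and for a function $h$ on $\mathsf X$, put

$$v=e^V,\qquad w=1+V,\qquad [h]_q=\sup_x|h(x)|/w(x)^q .$$

The constant $c$ may change from line to line. It may depend on the model, the initial condition and fixed quantities such as $p$. It never depends on a time index, on $\theta$ or on $x$.

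**Assumptions:**

**(A1)** $\alpha_n=\alpha_0n^{-\rho}$ for $n\ge1$, where $\alpha_0>0$ and $\rho\in(0,1)$.

**(A2)** $|f(0,x)|\le L(x)$ and $|f(\theta,x)-f(\theta',x)|\le L(x)|\theta-\theta'|$ for all $\theta,\theta',x$.

**(A3)** The point $\theta^*$ is globally asymptotically stable for the mean flow. The limit $\bar f_\infty(\theta)=\lim_{r\to\infty}\bar f(r\theta)/r$ exists, and $\dot\vartheta=\bar f_\infty(\vartheta)$ is globally asymptotically stable.

**(A4)** There are functions $V\ge0$ and $W\ge1$, a constant $b_0>0$ and a common small set $C$ such that, for all $\theta$,

$$P_\theta e^V\le\exp(V-W+b_0\mathbf 1_C). \tag{DV3}$$

That $C$ is a common small set means that $P_\theta^{j_0}(x,\cdot)\ge\delta_0\nu_\theta$ for $x\in C$, where $\nu_\theta$ is a probability measure and $j_0\ge1$, $\delta_0>0$ do not depend on $\theta$. Each set $\{W\le r\}$ is small or empty, and $V$ is bounded on it. Moreover, $L\le cW^{q_0}$ for some $q_0\ge1$, and for each $q>1$,

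$$[(P_\theta-P_{\theta'})h]_q\le c\,\frac{|\theta-\theta'|}{1+|\theta|+|\theta'|}\,[h]_q . \tag{4}$$

**(A5)** $\bar f$ has a bounded Lipschitz Jacobian, and $A^*=\partial\bar f(\theta^*)$ is Hurwitz.

These are the assumptions of [1], except that the condition $L=o(W)$ imposed there has been relaxed to polynomial growth.

Let $\hat f$ be the solution of Poisson's equation $(I-P_\theta)\hat f(\theta,\cdot)=f(\theta,\cdot)-\bar f(\theta)$ constructed in Lemma A.3, and put $\psi=f-\bar f-\hat f$. Two further conditions are each needed for one conclusion.

**(E)** The point $\theta^*$ is locally exponentially stable for the mean flow.

**(D)** On some neighborhood of $\theta^*$, the function $\psi(\cdot,x)$ is continuously differentiable for every $x$.

Condition (E) follows from (A5). In [1] the rate of convergence is stated under (A1)–(A4) alone, but Appendix C there assumes that the flow halves every error in a fixed time, which implies (E).

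Likewise, the limiting bias in [1] is defined through $\partial_\theta f$ and $\partial_\theta\hat f$, and Appendix D there uses Lipschitz continuity of these derivatives, which implies (D). Section 3 shows that neither condition can simply be deleted.

Under (D), define

$$\bar\Upsilon^*=\int\partial_\theta\psi(\theta^*,x)f(\theta^*,x)\,\pi_{\theta^*}(dx).$$

The function $\psi$ in [1] differs from ours by a function of $\theta$ alone. Since $\bar f(\theta^*)=0$, the two give the same $\bar\Upsilon^*$.

### 2.2 General Stochastic Approximation

**Theorem 2.1.** *Assume (A1)–(A4), and let $p\ge1$.*

*(i) $\theta_n\to\theta^*$ in $L_p$. Under (E), and in particular under (A5), $\mathsf E|\theta_n-\theta^*|^p\le c\,\alpha_n^{p/2}$ for all $n\ge1$.*

*(ii) $\theta_n\to\theta^*$ almost surely.*

*Assume also (A5).*

*(iii) $\|\theta_N^{\rm PR}-\theta^*\|_p\le c\max(\alpha_N,N^{-1/2})$.*

*(iv) The normalized target bias*

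$$\mathcal B_N=\frac1{N\alpha_{N+1}}\sum_{k=1}^N\mathsf E\,\bar f(\theta_k)$$

*is bounded, and tends to zero in the MD and AD settings. Under (D), $\mathcal B_N\to\bar\Upsilon^*/(1-\rho)$ in every setting and for every $\rho\in(0,1)$.*

Parts (i) and (ii) are proved in Appendix C, and parts (iii) and (iv) in Appendix D.

### 2.3 Linear Stochastic Approximation

Suppose now that $f(\theta,x)=A(x)\theta-b(x)$ and $P_\theta=P$. This is the case treated by the proofs in [1, Apps. E and F], which take $\hat f$ to be affine in $\theta$. Condition (D) is then automatic.

Let $\Sigma_{\mathcal W^*}$ be the steady-state covariance of

$$\mathcal W^*_{k+1}=\hat f(\theta^*,\Phi_{k+1})-\mathsf E[\hat f(\theta^*,\Phi_{k+1})\mid\mathcal F_k],$$

and put

$$G=[A^*]^{-1},\qquad\Sigma^{\rm PR}=G\Sigma_{\mathcal W^*}G^\intercal,\qquad\beta=G\bar\Upsilon^*/(1-\rho).$$

**Theorem 2.2.** *Assume (A1)–(A5) for this linear recursion.*

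*(i) In the MD and AD settings, $|\mathsf E\theta_n-\theta^*|\le ce^{-\lambda\tau_n}$ for some $\lambda>0$.*

*(ii) $\mathsf E\theta_N^{\rm PR}-\theta^*=\alpha_{N+1}\beta+O(N^{-3\rho/2}+N^{-1}\log N)$.*

*(iii) $N\,\mathsf{Cov}(\theta_N^{\rm PR})\to\Sigma^{\rm PR}$, and*

$$\|\theta_N^{\rm PR}-\theta^*\|_2\le\alpha_{N+1}|\beta|+\sqrt{\operatorname{tr}(\Sigma^{\rm PR})/N}+O(N^{-3\rho/2}+N^{\rho/2-1}).$$

For every $\rho$, these error terms are of no larger order than those of [1, Thm. 2.4]. The proof is in Appendix E.

## 3 Examples

Both examples are scalar, with $\theta^*=0$.

**Without (E).** Take $\alpha_0=\theta_0=1$, an integer $j>(1-\rho)/\rho$, and the noise-free update

$$f(\theta,x)=-\theta^{2j+1}/(1+\theta^{2j}). \tag{5}$$

**Without (D).** Let $\{\xi_n\}$ be independent fair signs and $\Phi_{n+1}=(\xi_n,\xi_{n+1})$. Take $\theta_0=0$, put $s(t)=\sin\log\log\log(16+t)$, and let

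$$f(\theta,\Phi_{n+1})=-\theta+\xi_{n+1}+\xi_n\int_0^\theta s(1/|u|)\,du . \tag{6}$$

**Lemma 3.1.** *Let $\rho\in(0,1)$.*

*(i) Model (5) satisfies (A1)–(A4), but $\theta_n^2/\alpha_n\to\infty$.*

*(ii) Model (6) satisfies (A1)–(A5), but $\mathcal B_N=-s(N)/(1-\rho)+o(1)$, which has no limit.*

The proof is in Appendix F.

## 4 Conclusions

The moment bounds need (DV3) only one step at a time. After inequality (2) has bounded the noise by the moments of the estimates, the classical comparison with the mean flow suffices, provided it is made in $L_p$.

Two questions are not addressed here.

- Does Theorem 2.2 extend to nonlinear updates or parameter-dependent kernels when $\rho\le1/2$? The nonlinear question is raised in [1]. Appendix E relies on a class of functions that is closed under the noise decomposition.
- Can the constants be made useful for finite $n$? Those obtained from Gronwall's inequality grow exponentially with the relaxation time of the mean flow.

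## References

[1] C. K. Lauand and S. Meyn. Revisiting step-size assumptions in stochastic approximation. arXiv:2405.17834.

[2] V. Borkar, S. Chen, A. Devraj, I. Kontoyiannis and S. Meyn. The ODE method for asymptotic statistics in stochastic approximation and reinforcement learning. *Ann. Appl. Probab.*, 2025. arXiv:2110.14427.

[3] V. Borkar and S. Meyn. The O.D.E. method for convergence of stochastic approximation and reinforcement learning. *SIAM J. Control Optim.* 38, 2000.

[4] S. Liu, S. Chen and S. Zhang. The ODE method for stochastic approximation and reinforcement learning with Markovian noise. arXiv:2401.07844.

[5] M. Métivier and P. Priouret. Théorèmes de convergence presque sûre pour une classe d'algorithmes stochastiques à pas décroissant. *Probab. Theory Related Fields* 74, 1987.

[6] M. Benaïm. Dynamics of stochastic approximation algorithms. *Séminaire de Probabilités XXXIII*, 1999.

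[7] L. Gerencsér. Rate of convergence of recursive estimators. *SIAM J. Control Optim.* 30, 1992.

[8] C. Andrieu and É. Moulines. On the ergodicity properties of some adaptive MCMC algorithms. *Ann. Appl. Probab.* 16, 2006.

[9] A. Carè, B. Cs. Csáji, B. Gerencsér, L. Gerencsér and M. Rásonyi. Stochastic approximation in a Markovian framework revisited: Lipschitz continuity of the Poisson equation. arXiv:1906.09464.

[10] B. Polyak and A. Juditsky. Acceleration of stochastic approximation by averaging. *SIAM J. Control Optim.* 30, 1992.

[11] S. U. Haque and S. T. Maguluri. Stochastic approximation with unbounded Markovian noise: a general-purpose theorem. arXiv:2410.21704.

[12] Z. Chen and S. T. Maguluri. Non-asymptotic convergence of stochastic iterative algorithms: a Lyapunov framework. arXiv:2605.31309.

[13] A. Mitra. A simple finite-time analysis of TD learning with linear function approximation. arXiv:2403.02476.

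[14] A. Durmus, E. Moulines, A. Naumov, S. Samsonov and H.-T. Wai. On the stability of random matrix product with Markovian noise: application to linear stochastic approximation and TD learning. *COLT*, 2021. arXiv:2102.00185.

[15] S. T. Kong and R. Srikant. Finite-sample Wasserstein error bounds and concentration inequalities for nonlinear stochastic approximation. arXiv:2602.02445.

[16] M. Hairer and J. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. *Seminar on Stochastic Analysis, Random Fields and Applications VI*, 2011. arXiv:0810.2777.

[17] P. Hall and C. Heyde. *Martingale Limit Theory and Its Application*. Academic Press, 1980.

[18] H. Khalil. *Nonlinear Systems*, 3rd ed. Prentice Hall, 2002.

# Appendix

Translate coordinates so that $\theta^*=0$. This changes only the constants in (A2) and (A4). It leaves $\bar f_\infty$ unchanged, because $\bar f$ is Lipschitz by Lemma A.3.

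Besides Gronwall's inequality and Theorem A.1 below, the proofs use the following textbook facts.

- Burkholder's inequality [17, Thm. 2.10], combined with Minkowski's: for $p\ge2$ and martingale differences $D_k$, one has $\|\sum D_k\|_p^2\le c\sum\|D_k\|_p^2$.
- A globally asymptotically stable equilibrium of a Lipschitz vector field attracts bounded sets uniformly [18, Ch. 4].
- A Hurwitz Jacobian $A^*$ gives local exponential stability [18, Ch. 4]. Its Lyapunov equation also gives a norm $|\cdot|_*$ and $\lambda>0$ with $|I+\alpha A^*|_*\le1-\lambda\alpha$ for all small $\alpha>0$.

## A Markovian Background

Since $P_\theta v\ge1$, condition (DV3) gives $W\le V+b_0$. Hence $L\le cw^{q_0}$.

*Proof of (2).* The left side is at most $(1+\alpha_0L)^pe^{b_0-W}v$. Since $L\le cW^{q_0}$, the coefficient of $v$ is at most $1/2$ outside some set $\{W\le r\}$. On that set, $L$ and $V$ are bounded. ∎

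**Theorem A.1** (Harris; see [16, Thms. 1.2 and 1.3]). *Let $K$ be a transition kernel with $Kv\le\gamma v+B$, where $v\ge1$ and $\gamma\in(0,1)$. Suppose that $K(x,\cdot)\ge\delta\nu$ on $\{v\le r\}$, for some $r>2B/(1-\gamma)$, some $\delta>0$ and a probability measure $\nu$. Then $K$ has a unique invariant law $\pi$, with $\pi(v)\le B/(1-\gamma)$, and*

$$|K^nh-\pi(h)|\le c\varrho^nv\qquad\text{whenever }|h|\le v.$$

*The constants $c$ and $\varrho\in(0,1)$ depend only on $\gamma,B,r,\delta$.*

**Lemma A.2.** *There are linear operators $Z_\theta$, vanishing on constants, such that for $q\ge1$ and $[h]_q<\infty$,*

$$(I-P_\theta)Z_\theta h=Z_\theta(I-P_\theta)h=h-\pi_\theta(h),\qquad[Z_\theta h]_{q+1}\le c[h]_q .$$

*Proof.* As in [16, §3.2], pass to an averaged kernel, here $Q=(I+P_\theta)/2$. By (2) with $p=0$, there is $B$ such that $Q^nv\le\frac34v+B$ for all $n\ge1$ and all $\theta$.

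Fix $r>8B$ and an integer $j\ge\log(2r)$. For the chain with kernel $P_\theta$, the process $e^kv(\Phi_k)$ stopped on entering $C$ is a supermartingale, by (DV3). So from any $x$ with $v(x)\le r$, the chain visits $C$ by time $j$ with probability at least $1/2$. For such $x$,

$$Q^{j+j_0}(x,\cdot)\ge2^{-j-j_0}\sum_{k=0}^jP_\theta^{k+j_0}(x,\cdot)\ge2^{-j-j_0-1}\delta_0\nu_\theta .$$

Thus Theorem A.1 applies to $Q^{j+j_0}$, uniformly in $\theta$. Since $Q^nv\le cv$, its conclusion extends to all powers of $Q$.

The function $y\mapsto(q+\log y)^q$ is concave on $[1,\infty)$, so Jensen's inequality and $Q^nv\le cv$ also give $Q^nw^q\le cw^q$. Together these bounds show that, for $[h]_q\le1$,

$$|Q^nh-\pi_\theta(h)|\le c\min(w^q,\varrho^ne^V).$$

Define $Z_\theta h=\frac12\sum_{n\ge0}(Q^nh-\pi_\theta(h))$. Use the first bound for $n\le V/\log(1/\varrho)$ and the second for larger $n$. This gives $|Z_\theta h|\le cw^{q+1}$. The identities follow by telescoping, since $I-P_\theta=2(I-Q)$. ∎

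Let $\mathcal G$ be the class of measurable functions $g(\theta,x)$, also written $g_\theta(x)$, such that for some $q\ge1$,

$$[g_0]_q<\infty\qquad\text{and}\qquad[g_\theta-g_{\theta'}]_q\le c|\theta-\theta'|.$$

It contains $f$. Fix a state $x^\circ$, and put

$$\bar g(\theta)=\pi_\theta(g_\theta),\qquad\hat g_\theta=Z_\theta g_\theta-Z_\theta g_\theta(x^\circ).$$

**Lemma A.3.** *If $g\in\mathcal G$, then $\bar g$ is Lipschitz, $\hat g\in\mathcal G$, and $(I-P_\theta)\hat g_\theta=g_\theta-\bar g(\theta)$.*

*Proof.* Lemma A.2 gives the equation and the bound $[\hat g_\theta]_{q+1}\le c(1+|\theta|)$. Subtracting the equations at $\theta$ and $\theta'$ gives

$$(I-P_\theta)(\hat g_\theta-\hat g_{\theta'})=h-\bar g(\theta)+\bar g(\theta'),\qquad h:=g_\theta-g_{\theta'}+(P_\theta-P_{\theta'})\hat g_{\theta'} .$$

By (4), $[h]_{q+1}\le c|\theta-\theta'|$. Applying $\pi_\theta$ gives $\bar g(\theta)-\bar g(\theta')=\pi_\theta(h)$, so $\bar g$ is Lipschitz. Applying $Z_\theta$ gives $\hat g_\theta-\hat g_{\theta'}=Z_\theta h-Z_\theta h(x^\circ)$, so $[\hat g_\theta-\hat g_{\theta'}]_{q+2}\le c|\theta-\theta'|$. ∎

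## B Noise Decomposition for General SA

Fix $p\ge2$; smaller exponents follow by Jensen's inequality. Recall that $\mu_n=1+\max_{k\le n}\|\theta_k\|_p$. The next lemma is the key step.

**Lemma B.1.** *Under (A1)–(A4), $\mu_n$ is finite for every $n\ge0$, and*

$$\mathsf E\big[(1+|\theta_n|)^p\,v(\Phi_{n+1})\big]\le c\,\mu_n^p .$$

*Proof.* Call the left side $X_n$, and put $R_n=1+|\theta_n|$. By (A2), $R_n\le(1+\alpha_0L(\Phi_n))R_{n-1}$. For $n\ge1$, condition on $\mathcal F_n$ and apply (2):

$$X_n\le\mathsf E\big[R_{n-1}^p(1+\alpha_0L(\Phi_n))^p\,P_{\theta_n}v(\Phi_n)\big]\le\tfrac12X_{n-1}+c\,\mathsf ER_{n-1}^p .$$

Since $\mathsf ER_n^p\le X_n$ and $X_0<\infty$, all these quantities are finite by induction. Iterating gives $X_n\le X_0+2c\mu_n^p$, which suffices because $\mu_n\ge1$. ∎

For $g\in\mathcal G$, let $\psi^g=g-\bar g-\hat g$. By Lemma A.3, $\psi^g\in\mathcal G$ and $\psi^g_\theta=-P_\theta\hat g_\theta$. Following [5, 2], define for $n\ge1$

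$$\mathcal T_n^g=\psi^g(\theta_n,\Phi_n),\qquad\mathcal W_{n+1}^g=\hat g(\theta_n,\Phi_{n+1})+\mathcal T_n^g,$$

$$\Upsilon_{n+1}^g=\frac{\psi^g(\theta_{n+1},\Phi_{n+1})-\psi^g(\theta_n,\Phi_{n+1})}{\alpha_{n+1}} .$$

The superscript is omitted when $g=f$.

**Lemma B.2.** *The sequence $\{\mathcal W^g_{n+1}\}$ is a martingale difference sequence, and*

$$g(\theta_n,\Phi_{n+1})-\bar g(\theta_n)=\mathcal W_{n+1}^g+\mathcal T_{n+1}^g-\mathcal T_n^g-\alpha_{n+1}\Upsilon_{n+1}^g . \tag{7}$$

*Each of $\mathcal W_{n+1}^g$, $\mathcal T_n^g$, $\mathcal T_{n+1}^g$ and $\Upsilon_{n+1}^g$ has $L_p$ norm at most $c\mu_n$.*

*Proof.* Identity (7) is a rearrangement of $g-\bar g=\hat g+\psi^g$.

By (A2) and the definition of $\mathcal G$, each of $\hat g(\theta_n,\Phi_{n+1})$, $\mathcal T^g_{n+1}$ and $\Upsilon^g_{n+1}$ is bounded by $c(1+|\theta_n|)w(\Phi_{n+1})^q$ for some $q$. The bound on $\mathcal T^g_{n+1}$ also holds for $n=0$. Since $w^{pq}\le cv$, Lemma B.1 gives all the moment bounds.

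Finally, $\mathsf E[\hat g(\theta_n,\Phi_{n+1})\mid\mathcal F_n]=-\mathcal T^g_n$, which is the martingale property. ∎

## C Moment Bounds

Let $\ell$ be a Lipschitz constant for $\bar f$. Since $\bar f(0)=0$, we have $|\phi_t(\theta)|\le e^{\ell t}|\theta|$.

**Lemma C.1.** *For each $\varepsilon>0$ there is $T>0$ such that $|\phi_T(\theta)|\le\frac12|\theta|+\varepsilon$ for all $\theta$. Under (E), this also holds with $\varepsilon=0$.*

*Proof.* The first step is that of [3]. Choose a time $t_1$ at which the flow of $\bar f_\infty$ maps the unit sphere into the ball of radius $1/4$. The fields $\bar f(r\,\cdot)/r$ are $\ell$-Lipschitz, so they converge to $\bar f_\infty$ locally uniformly. By Gronwall's inequality, their flows $\phi_{t_1}(r\,\cdot)/r$ converge uniformly on the unit sphere.

Hence $|\phi_{t_1}(\theta)|\le\frac12|\theta|$ for large $|\theta|$, and there is $B$ with $|\phi_{t_1}(\theta)|\le\frac12|\theta|+B$ for all $\theta$. Iterating,

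$$|\phi_{kt_1}(\theta)|\le2^{-k}|\theta|+2B\le\tfrac12|\theta|\qquad\text{if }k\ge2\text{ and }|\theta|\ge8B .$$

On the ball $|\theta|\le8B$ the flow tends to zero uniformly. So $T=kt_1$ works for large $k$.

Under (E), this ball is carried into the region of exponential decay by some fixed time $t_0$. On the ball we then have $|\phi_t(\theta)|\le ce^{-\eta(t-t_0)}e^{\ell t_0}|\theta|$ for $t\ge t_0$, with $\eta>0$. This is at most $\frac12|\theta|$ for large $t$. ∎

Given $T>0$ and $n$ large, let $m(n)<n$ be the largest $m$ with $\tau_n-\tau_m\ge T$. With $m=m(n)$,

$$(n-m)\alpha_n\le\tau_n-\tau_m\le T+\alpha_m .$$

Thus $n-m(n)=O(n^\rho)$. In particular $m(n)\to\infty$ and $\alpha_{m(n)}/\alpha_n\to1$.

**Lemma C.2.** *For each $T>0$ and all large $n$,*

$$\|\theta_n-\phi_T(\theta_{m(n)})\|_p\le c\sqrt{\alpha_n}\,\mu_n .$$

*Proof.* Write $m=m(n)$, and note that $\sum_{k=m}^{n-1}\alpha_{k+1}^2\le c\alpha_n$. For $m<j\le n$, multiply (7) with $g=f$ by $\alpha_{k+1}$ and sum over $m\le k<j$. By Lemma B.2, the three parts have the following bounds in $L_p$.

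- The martingale part is at most $c\sqrt{\alpha_n}\,\mu_n$, by Burkholder's inequality.
- The $\mathcal T$ part is at most $c\alpha_n\mu_n$. After summation by parts, its coefficients have total absolute value $2\alpha_{m+1}$.
- The $\Upsilon$ part is at most $c\alpha_n\mu_n$, since its coefficients are $\alpha_{k+1}^2$.

Therefore

$$\Big\|\sum_{k=m}^{j-1}\alpha_{k+1}\Delta_{k+1}\Big\|_p\le c\sqrt{\alpha_n}\,\mu_n .$$

Put $\vartheta_k=\phi_{\tau_k-\tau_m}(\theta_m)$. Over the window the flow has speed at most $c|\theta_m|$, so

$$|\vartheta_{k+1}-\vartheta_k-\alpha_{k+1}\bar f(\vartheta_k)|\le c\alpha_{k+1}^2|\theta_m|,\qquad|\vartheta_n-\phi_T(\theta_m)|\le c\alpha_n|\theta_m| .$$

Comparing the first bound with (1), the numbers $e_j=\|\theta_j-\vartheta_j\|_p$ satisfy

$$e_j\le c\sqrt{\alpha_n}\,\mu_n+\ell\sum_{k=m}^{j-1}\alpha_{k+1}e_k,\qquad m\le j\le n .$$

The discrete Gronwall inequality gives $e_n\le ce^{\ell(T+\alpha_0)}\sqrt{\alpha_n}\,\mu_n$. The bound on $|\vartheta_n-\phi_T(\theta_m)|$ completes the proof. ∎

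*Proof of parts (i) and (ii) of Theorem 2.1.* Lemmas C.1 and C.2 give (3) for large $n$, with $m=m(n)$.

*Stability.* Take $\varepsilon=1$. Choose $n_0$ so that, for $n\ge n_0$, (3) holds with $c\sqrt{\alpha_n}\le1/4$. Taking maxima gives

$$\mu_n\le\max\big(\mu_{n_0},\,2+\tfrac34\mu_n\big).$$

Since $\mu_n$ is finite, $\mu_n\le\max(\mu_{n_0},8)$. From now on $\mu_n$ is absorbed into $c$, for every $p$.

The remaining steps use one observation. If nonnegative numbers satisfy $x_n\le\frac34x_{m(n)}+a$ for all large $n$, then they are bounded by induction, and taking upper limits gives

$$\limsup_nx_n\le4a. \tag{8}$$

*Part (i).* By (3) and (8), $\limsup\|\theta_n\|_p\le8\varepsilon$ for every $\varepsilon>0$. Under (E), take $\varepsilon=0$ and $x_n=\|\theta_n\|_p/\sqrt{\alpha_n}$. Since $\alpha_{m(n)}/\alpha_n\to1$, inequality (3) gives $x_n\le\frac34x_{m(n)}+c$ for large $n$. So $\{x_n\}$ is bounded.

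*Part (ii).* Fix $\varepsilon>0$ and the corresponding $T$, and take $p>2/\rho$. By Lemma C.2,

$$\sum_n\mathsf E|\theta_n-\phi_T(\theta_{m(n)})|^p<\infty ,$$

so these differences tend to zero almost surely. By Lemma C.1, almost surely $|\theta_n|\le\frac12|\theta_{m(n)}|+2\varepsilon$ for all large $n$. Now (8) gives $\limsup|\theta_n|\le8\varepsilon$. Let $\varepsilon\to0$ along a sequence. ∎

## D Asymptotic Statistics for General Stochastic Approximation

Assume (A5) from now on. By part (i), for every $p$,

$$\|\bar f(\theta_k)-A^*\theta_k\|_p\le c\|\theta_k\|_{2p}^2\le c\alpha_k . \tag{9}$$

As in [1], divide (1) by the step-size and sum. With $M_N=\sum_{k=1}^N\mathcal W_{k+1}$, this gives

$$\sum_{k=1}^N\bar f(\theta_k)=S_N-\sum_{k=1}^N\Delta_{k+1}=S_N-M_N-\mathcal T_{N+1}+\mathcal T_1+\sum_{k=1}^N\alpha_{k+1}\Upsilon_{k+1}, \tag{10}$$

where

$$S_N=\sum_{k=1}^N\frac{\theta_{k+1}-\theta_k}{\alpha_{k+1}}=\frac{\theta_{N+1}}{\alpha_{N+1}}-\frac{\theta_1}{\alpha_1}-\sum_{k=1}^N\Big(\frac1{\alpha_{k+1}}-\frac1{\alpha_k}\Big)\theta_k .$$

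Changing $N_0$ changes $\theta_N^{\rm PR}$ by $O(1/N)$ in $L_p$, so we take $N_0=1$.

*Proof of part (iii) of Theorem 2.1.* Part (i) gives $\|S_N\|_p\le cN^{\rho/2}$, and Burkholder's inequality gives $\|M_N\|_p\le c\sqrt N$. The remaining terms on the right of (10) are $O(N\alpha_N)$ in $L_p$. With (9), this yields $\|NA^*\theta_N^{\rm PR}\|_p\le c(\sqrt N+N\alpha_N)$. The claim follows because $A^*$ is invertible. ∎

For part (iv), the bound $|\mathsf ES_N|\le cN^{\rho/2}$ suffices when $\rho<2/3$. The next lemma covers the full range.

**Lemma D.1.** *$|\mathsf E\theta_n|\le c\alpha_n$, and hence $|\mathsf ES_N|\le c\log(N+1)$.*

*Proof.* Put $y_n=\mathsf E[\theta_n-\alpha_n\mathcal T_n]$. By (1), (7), (9) and the bound $\alpha_n-\alpha_{n+1}\le c\alpha_n^2$,

$$y_{n+1}=(I+\alpha_{n+1}A^*)y_n+O(\alpha_n^2).$$

Since $\alpha_n/\alpha_{n+1}=1+o(\alpha_n)$, the numbers $z_n=|y_n|_*/\alpha_n$ satisfy

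$$z_{n+1}\le(1-\tfrac12\lambda\alpha_{n+1})z_n+c\alpha_{n+1}$$

for large $n$. They are therefore bounded, which gives the first claim. The second follows from the formula for $S_N$ and $\alpha_k/\alpha_{k+1}-1\le1/k$. ∎

*Proof of part (iv) of Theorem 2.1.* Put

$$a_N=\sum_{k=1}^N\alpha_{k+1}=\frac{N\alpha_{N+1}}{1-\rho}+O(1),\qquad d_N=\sum_{k=1}^N\alpha_k^{3/2}=o(a_N).$$

By (10) and Lemma D.1,

$$\sum_{k=1}^N\mathsf E\bar f(\theta_k)=-\sum_{k=1}^N\mathsf E\Delta_{k+1}+O(\log N)=\sum_{k=1}^N\alpha_{k+1}\mathsf E\Upsilon_{k+1}+O(\log N). \tag{11}$$

The last expression shows that $\mathcal B_N$ is bounded.

In the MD setting the middle sum is zero. In the AD setting it may be computed with the parameter frozen at $0$. It then telescopes to $\mathsf E[\psi(0,\Phi_{N+1})-\psi(0,\Phi_1)]$, which is bounded by (2). In both cases $\mathcal B_N\to0$.

For the general case, let $h$ be a function on $\mathsf X$ with $[h]_q<\infty$ for some $q$. Apply (7) with $g=h$, sum by parts, and use $\mathsf E|\bar h(\theta_k)-\bar h(0)|\le c\sqrt{\alpha_k}$. This gives

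$$\sum_{k=1}^N\alpha_{k+1}\mathsf Eh(\Phi_{k+1})=a_N\pi_0(h)+O(d_N). \tag{12}$$

Now assume (D), and for small $\delta>0$ put

$$u(x)=\partial_\theta\psi(0,x)f(0,x),\qquad\omega_\delta(x)=|f(0,x)|\sup_{|\theta|\le\delta}|\partial_\theta\psi(\theta,x)-\partial_\theta\psi(0,x)| .$$

Both functions are bounded by $cw^q$, uniformly in $\delta$, because $\psi\in\mathcal G$.

On the event $\{|\theta_k|,|\theta_{k+1}|\le\delta\}$ we have $\Upsilon_{k+1}=Jf(\theta_k,\Phi_{k+1})$, where $J$ is the average of $\partial_\theta\psi(\cdot,\Phi_{k+1})$ over the segment from $\theta_k$ to $\theta_{k+1}$. On this event, for a suitable $q$,

$$|\Upsilon_{k+1}-u(\Phi_{k+1})|\le\omega_\delta(\Phi_{k+1})+c\,w(\Phi_{k+1})^q|\theta_k| .$$

The complementary event has probability at most $c\alpha_k/\delta^2$. The Cauchy–Schwarz inequality therefore gives

$$\mathsf E|\Upsilon_{k+1}-u(\Phi_{k+1})|\le\mathsf E\,\omega_\delta(\Phi_{k+1})+c_\delta\sqrt{\alpha_k}.$$

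Apply (12) to $u$ and to $\omega_\delta$, noting that $\pi_0(u)=\bar\Upsilon^*$:

$$\Big|\sum_{k=1}^N\alpha_{k+1}\mathsf E\Upsilon_{k+1}-a_N\bar\Upsilon^*\Big|\le a_N\pi_0(\omega_\delta)+c_\delta d_N . \tag{13}$$

Divide by $a_N$, let $N\to\infty$, and then let $\delta\to0$. Since $\pi_0(\omega_\delta)\to0$ by dominated convergence, (11) gives the stated limit. ∎

## E Asymptotic Statistics for Linear Stochastic Approximation

Here $\bar f(\theta)=A^*\theta$, and the kernel $P$ is fixed, with invariant law $\pi$. Each sublevel set of $v$ lies in a sublevel set of $W$, and so is small. Theorem A.1, applied to a power of $P$, gives

$$|\mathsf Eh(\Phi_n)-\pi(h)|\le c\varrho^n\qquad\text{for }|h|\le v. \tag{14}$$

### E.1 Bias

*Proof of parts (i) and (ii) of Theorem 2.2.* In the MD setting $\mathsf E\Delta_{n+1}=0$. In the AD setting $\mathsf E\Delta_{n+1}=\mathsf Ef(0,\Phi_{n+1})=O(\varrho^n)$, by (14). Taking means in (1) gives, for large $n$,

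$$e^{\lambda\tau_{n+1}}|\mathsf E\theta_{n+1}|_*\le e^{\lambda\tau_n}|\mathsf E\theta_n|_*+c\varrho^ne^{\lambda\tau_{n+1}} .$$

The last term is summable because $\tau_n=o(n)$. This proves (i).

For (ii), $\psi$ is affine in $\theta$, so $\omega_\delta=0$. By (11) and (13),

$$NA^*\,\mathsf E\theta_N^{\rm PR}=a_N\bar\Upsilon^*+O(d_N+\log N).$$

The claim follows because $d_N=O(N^{1-3\rho/2}+\log N)$. ∎

### E.2 Asymptotic Covariance

*Proof of part (iii) of Theorem 2.2.* Let $\mathcal A$ consist of the $\mathbb R^d$-valued members of $\mathcal G$ that are affine in $\theta$. If $g\in\mathcal A$, then $\psi^g\in\mathcal A$, because $Z_\theta$ does not depend on $\theta$. Consequently

$$\Upsilon_{k+1}^g=g'(\theta_k,\Phi_{k+1}),\qquad\text{where }g':=(\partial_\theta\psi^g)f\in\mathcal A .$$

Call $\kappa\in[\frac12,1]$ *admissible* if

$$\Big\|\sum_{k=1}^Ng(\theta_k,\Phi_{k+1})\Big\|_{2,s}=O(N^\kappa)\qquad\text{for every }g\in\mathcal A .$$

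The summands are bounded in $L_2$, so $\kappa=1$ is admissible.

Suppose that $\kappa$ is admissible. Apply the definition to $g'$ and sum by parts. Since $\kappa>\rho/2$, this gives

$$\Big\|\sum_{k=1}^N\alpha_{k+1}\Upsilon_{k+1}^g\Big\|_{2,s}\le cN^{\kappa-\rho}+c\sum_{k=1}^Nk^{\kappa-\rho-1}\le cN^{\kappa-\rho/2}. \tag{15}$$

Put $\kappa'=\max(\frac12,\kappa-\frac\rho2)$. By (10) and (15), $\|\sum_{k\le N}\theta_k\|_{2,s}=O(N^{\kappa'})$. The same bound holds for $\sum_{k\le N}\bar g(\theta_k)$, because $\bar g$ is affine and the seminorm ignores constants. Summing (7) and using (15) again shows that $\kappa'$ is admissible.

After finitely many steps, $\kappa=1/2$ is admissible. The left side of (15) is therefore $O(N^{(1-\rho)/2})$.

Let $M_N^*=\sum_{k=1}^N\mathcal W_{k+1}^*$. Since $\hat f\in\mathcal G$, Theorem 2.1(i) and the Cauchy–Schwarz inequality give $\|\mathcal W_{k+1}-\mathcal W_{k+1}^*\|_2\le c\sqrt{\alpha_k}$. By orthogonality, $\|M_N-M_N^*\|_2=O(N^{(1-\rho)/2})$. Identity (10) now yields

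$$\big\|\theta_N^{\rm PR}+N^{-1}GM_N^*\big\|_{2,s}\le c\big(N^{\rho/2-1}+N^{-(1+\rho)/2}\big)=o(N^{-1/2}). \tag{16}$$

The conditional covariance of $\mathcal W^*_{k+1}$ is a function of $\Phi_k$ bounded by $cv$. So (14) gives $\mathsf{Cov}(M_N^*)=N\Sigma_{\mathcal W^*}+O(1)$. With (16), this proves the covariance limit.

The $L_2$ bound follows from part (ii), inequality (16) and $\|X\|_2\le|\mathsf EX|+\|X\|_{2,s}$. The term $N^{-(1+\rho)/2}$ is absorbed because it is the geometric mean of $N^{-3\rho/2}$ and $N^{\rho/2-1}$. ∎

## F Examples

*Proof of Lemma 3.1.* In both models the noise takes finitely many values and the whole state space is small. Assumptions (A2) and (A4) hold with $V=0$, $W=1$, $C=\mathsf X$ and $L$ constant.

(i) The field (5) points toward the origin and $\bar f_\infty(\theta)=-\theta$, so (A3) holds. The iterates are positive and decrease to zero, and

$$\theta_{n+1}^{-2j}-\theta_n^{-2j}\sim2j\,\alpha_{n+1}.$$

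Hence $\theta_n^2\sim(2j\tau_n)^{-1/j}$, which has order $n^{-(1-\rho)/j}$. The claim follows because $(1-\rho)/j<\rho$.

(ii) Here $\bar f(\theta)=-\theta$, so (A3) and (A5) hold. Write $\theta_n=Y_n+\alpha_n\xi_n$, where $Y_n$ is independent of $\xi_n$. Averaging over $\xi_n$ gives

$$\mathsf E\Delta_{n+1}=\tfrac12\,\mathsf E\int_{Y_n-\alpha_n}^{Y_n+\alpha_n}s(1/|u|)\,du=\alpha_n\,\mathsf E\,s\big(1/|Y_n+\alpha_nU|\big),$$

where $U$ is independent of $Y_n$ and uniform on $[-1,1]$.

With probability tending to one,

$$\alpha_n^2\le|Y_n+\alpha_nU|\le\alpha_n^{1/4}.$$

The lower bound fails with probability at most $\alpha_n$, and the upper bound follows from Theorem 2.1(i).

If $t$ lies between two fixed positive powers of $n$, then $s(t)=s(n)+o(1)$ uniformly. Therefore $\mathsf E\Delta_{n+1}=\alpha_n(s(n)+o(1))$. The same property, applied for $\sqrt N\le k\le N$, gives

$$\sum_{k=1}^N\mathsf E\Delta_{k+1}=a_N\big(s(N)+o(1)\big).$$

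The formula for $\mathcal B_N$ now follows from (11), whose proof did not use (D). Finally, both $1$ and $-1$ are limit points of $s(N)$. ∎
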